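\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\BB}{\mathbb B}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title{Growth of the Betti Numbers of Nodal Sets of Harmonic Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let \(n\ge3\), and consider harmonic functions on \(B_1\subset\R^n\) whose frequency is at most \(N\) and whose nodal set is regular with tolerance \(e^{-L}\), where \(2\le N\le L\) and \(L\) is large. We show that the largest possible number of nodal components in \(B_{1/2}\) is comparable to \(NL^{n-2}\), and that for \(1\le\ell\le n-2\) the largest possible \(\ell\)-th Betti number lies between
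\[
cN^2L^{n-2}\qquad\text{and}\qquad CN^2(\log N)^3L^{n-2}.
\]
This determines the rate of the topological blow-up at bounded frequency discovered by Koirala, extends it to \(\ell=0\), and gives its dependence on the frequency up to a logarithmic factor.
\end{abstract}

\maketitle

\section{Introduction}

Let \(n\ge3\), and let \(u\not\equiv0\) be harmonic near the closed unit ball of \(\R^n\). Its Almgren frequency and its nodal set in the half ball are
\[
\mathcal N_1(u)\coloneqq\frac{\int_{B_1}|\nabla u|^2}{\int_{\partial B_1}u^2},
\qquad
Z(u)\coloneqq\{u=0\}\cap B_{1/2}.
\]
For each \(1\le\ell\le n-2\), Koirala \cite{Ko} constructed harmonic functions of bounded frequency for which \(Z(u)\) is regular and \(b_\ell(Z(u))\) is arbitrarily large, contrary to a bound stated by Lin and Liu \cite{LL}. These functions converge to one with a singular nodal set, which suggests the following question.

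\begin{question}
How large can the Betti numbers of \(Z(u)\) be, given the frequency of \(u\) and its distance from the functions with singular nodal set?
\end{question}

Let \(\|u\|\) be the \(L^2\) mean of \(u\) over \(\partial B_1\), and let \(\nabla^\top\) be the gradient along \(\partial B_{1/2}\). We call \(u\) \emph{\(\delta\)-regular} if
\[
|u|+|\nabla u|\ge\delta\|u\|\ \text{ on }\overline{B_{1/2}},
\qquad
|u|+|\nabla^\top u|\ge\delta\|u\|\ \text{ on }\partial B_{1/2}.
\]
With homology over an arbitrary field, set
\[
\beta_\ell(N,L)\coloneqq\sup\bigl\{b_\ell(Z(u)):\mathcal N_1(u)\le N,\ u\text{ is }e^{-L}\text{-regular}\bigr\}.
\]
By the maximum principle \(Z(u)\) has no compact component, so \(\beta_\ell=0\) for \(\ell\ge n-1\).

Bounds for Betti numbers in terms of quantitative regularity go back to Yomdin \cite{Yo}; see also Lerario and Stecconi \cite{LS}. For an analytic function, Taylor approximation and the theorem of Milnor and Thom \cite{Mi,Th} give a bound of order \(L^n\). A bound of the same order is sharp for the robust zeros of holomorphic maps \cite{BPPSS}. In the other direction, the cycles found in \cite{Ko} number at most a constant times \(L\).

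More is known about measure. Shen and Zhuge \cite{SZ} bounded the \((n-2)\)-dimensional measure of the critical set by \(CN^2\log^2(N+2)\), where \(N\) is the doubling index of \(\nabla u\). Foster, Greilhuber, Jiang and Wang \cite{FGJW} then obtained the bound \(CN^2\) conjectured by Lin. We show that nearly the same quantity governs the topology.

\begin{theorem}\label{thm:main}
Fix \(n\ge3\). There are positive constants \(c,C,L_0\), depending only on \(n\), such that the following holds for all \(N\ge2\) and \(L\ge L_0\), with \(M\coloneqq\min\{N,L\}\).
\begin{enumerate}[label=\textup{(\roman*)}]
\item \(cML^{n-2}\le\beta_0(N,L)\le CML^{n-2}\).
\item For \(1\le\ell\le n-2\),
\[
cM^2L^{n-2}\le\beta_\ell(N,L)\le CM^2L^{n-2}\min\Bigl\{(\log M)^3,\frac LM\Bigr\}.
\]
\end{enumerate}
The lower bounds are achieved by harmonic polynomials of degree at most \(CL\). In \textup{(ii)}, one polynomial works for all \(\ell\).
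\end{theorem}

For every fixed \(N\ge2\), therefore, each of \(\beta_0,\dots,\beta_{n-2}\) has exact order \(L^{n-2}\). This contains the main theorem of \cite{Ko}. For \(N=L\), we find harmonic polynomials of degree at most \(d\) for which \(b_1,\dots,b_{n-2}\) all have the Milnor--Thom order \(d^n\). The two sides of (ii) also agree whenever \(L\le CN\). In general they differ by a factor of at most \((\log M)^3\), which we have not been able to remove.

Here is an outline of the proof. The lower bounds develop the idea of \cite{Ko}, which is to add an exponentially small oscillation to a degenerate harmonic function. We start from a function with about \(N^2\) singular planes of codimension two, as in \cite[Example 1.9]{FGJW}, and place about \(L^{n-2}\) pairs of linked spheres of opposite sign along each plane. For \(\ell=0\) we start instead from a function with about \(N\) double zeros along \(\partial B_{1/2}\).

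For the upper bounds we complexify, as Donnelly and Fefferman did \cite{DF}, and count critical points of a height function by a Monge--Amp\`ere integral over the complex nodal set \(X\). The count is \(L^{n-2}\) times an integral of \(\log(1/|\nabla u|)\) against a measure of mass \(CM\). The obstacle is that \(X\) could have nearly multiple sheets, on which \(\nabla u\) is extremely small. We show that such sheets must be characteristic and cannot focus. A conservation law then carries them to \(\R^n\), where they would have to cross their own conjugates, and a transport equation forbids this. The conclusion is a quantitative relative of the theorem of Brelot and Choquet \cite{BC} that a harmonic polynomial has no nonconstant nonnegative factor. The use of B\'ezout's inequality for Taylor polynomials, with polynomial losses absorbed by logarithmically many scales, is borrowed from \cite{SZ}.

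\section{Proof of the main theorem}

Unless stated otherwise, \(c\) and \(C\) are positive constants depending only on \(n\). We write \(x=(x_1,x')\). If \(u=\sum p_j\) is the expansion in homogeneous harmonic polynomials, then \(\mathcal N_1(u)=\sum j\|p_j\|^2/\sum\|p_j\|^2\). Jensen's inequality therefore gives
\begin{equation}\label{eq:jensen}
\max_{\partial B_r}|u|\ge r^{\mathcal N_1(u)}\|u\|
\end{equation}
whenever \(u\) is also harmonic near \(\overline{B_r}\).

\subsection{Prescribing signs}

\begin{lemma}\label{lem:perturb}
Let \(A\ge1\) and \(2\le N\le\lambda\). Let \(u_0,v\) be harmonic and bounded by \(e^{A\lambda}\) in \(B_2\), and suppose that
\[
E(u_0)\coloneqq N\int_{\partial B_1}u_0^2-\int_{B_1}|\nabla u_0|^2\ge e^{-A\lambda}.
\]
Let \(K_\pm\subset\overline{B_{1/2}}\) be sets on which \(\pm u_0\ge0\) and \(\max\{\pm u_0,\pm v\}\ge e^{-A\lambda}\). Then there is an \(e^{-C\lambda}\)-regular harmonic polynomial \(u\) of degree at most \(C\lambda\) with \(\mathcal N_1(u)\le N\) and \(\pm u>0\) on \(K_\pm\). Here \(C=C(n,A)\).
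\end{lemma}

\begin{proof}
For \(A_1\) large, the function \(u_1=\frac12e^{-A\lambda}(u_0+e^{-A_1\lambda}v)\) is bounded by \(1\) in \(B_2\), has \(E(u_1)\ge e^{-C\lambda}\), and satisfies \(\pm u_1\ge e^{-C\lambda}\) on \(K_\pm\). Hence there is \(\varepsilon=e^{-C\lambda}\) such that every harmonic \(u\) with \(\|u-u_1\|_{C^2(B_1)}\le\varepsilon\) has the required frequency and signs. Take a Taylor polynomial \(u_2\) of degree at most \(C\lambda\) within \(\varepsilon/2\) of \(u_1\), and consider \(u=u_2+a+b\cdot x\) with \(|(a,b)|\le c\varepsilon\).

The pairs \((a,b)\in\R^{n+1}\) for which \(u(x)=0\) and \(\nabla u(x)=0\) at some \(x\in\overline{B_{1/2}}\) form a \(C\)-Lipschitz image of that ball. Those for which \(u(x)=0\) and \(\nabla u(x)=sx\), with \(x\in\partial B_{1/2}\) and \(|s|\le C\), form a \(C\)-Lipschitz image of \(\partial B_{1/2}\times[-C,C]\). If \(u\) is not \(\delta\)-regular, then \((a,b)\) is within \(C\delta\) of one of these two sets. Such pairs have measure at most \(C\delta\), so a good pair exists for \(\delta=c\varepsilon^{n+1}\).
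\end{proof}

A \emph{wave} is a finite sum \(H(y)=\operatorname{Re}\sum c_je^{i\omega_j\cdot y}\) on \(\R^{n-1}\), where the \(\omega_j\) are rational unit vectors. A wave is periodic under \(p\Z^{n-1}\) for some \(p\), which we may take as large as we like. The function \(e^{\lambda x_1}H(\lambda x')\) is harmonic.

\begin{lemma}\label{lem:waves}
Some wave is positive at \(0\) and negative on a sphere centered at \(0\). Every continuous function on a compact subset of \(\{0\}\times\R^{n-2}\) is a uniform limit of waves.
\end{lemma}

\begin{proof}
Rational points are dense in \(S^{n-2}\). Waves therefore approximate the radial Bessel function \(\int_{S^{n-2}}\cos(\omega\cdot y)\,d\omega\), which is positive at \(0\) and changes sign. Next, if a compactly supported measure on \(\R^{n-2}\) annihilates all waves, its Fourier transform vanishes on the unit ball, hence everywhere. The Hahn--Banach theorem gives the second claim.
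\end{proof}

\subsection{Components and linked spheres}

\begin{lemma}\label{lem:lower}
Let \(N\ge2\) and \(\lambda\ge CN\). There are \(e^{-C\lambda}\)-regular harmonic polynomials \(u,\tilde u\) of degree at most \(C\lambda\) and frequency at most \(N\) such that
\[
b_0(Z(u))\ge cN\lambda^{n-2},
\qquad
b_\ell(Z(\tilde u))\ge cN^2\lambda^{n-2}\quad(1\le\ell\le n-2).
\]
\end{lemma}

\begin{proof}
In both cases we apply Lemma \ref{lem:perturb} with \(v=e^{\lambda x_1}H(\lambda x')\) for a fixed wave \(H\).

\emph{Components.} Choose \(H\) with \(H(0)>0\), with \(H<0\) on \(\{|y|=r\}\), and with period \(p>2r\). Put
\[
F(x)=\prod_{1\le j\le N/2}(x_2-jp/\lambda),
\]
and let \(u_0\) be the harmonic polynomial equal to \(-F^2\) on \(\partial B_{1/2}\). It has degree at most \(N\), and \(-1\le u_0\le0\) in \(B_{1/2}\). Hence \(|u_0|\le C^N\) in \(B_2\). The mean value property gives \(|u_0(0)|\ge c^N\). Each homogeneous part of \(u_0\) contributes a nonnegative amount to \(E(u_0)\), so \(E(u_0)\ge c^N\).

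At least \(cN\lambda^{n-2}\) points \(a\in\partial B_{1/2}\) satisfy \(a_1>0\), \(|a'|\le1/4\), \(\lambda a'\in p\Z^{n-1}\) and \(F(a)=0\). Let \(K_+\) be the set of these points, and let \(K_-\) be the union of the cylinders \(\{|x'-a'|=r/\lambda\}\cap\overline{B_{1/2}}\). The resulting polynomial \(u\) is negative on each cylinder and changes sign in the part of \(B_{1/2}\) that it encloses. These parts are convex and disjoint, and so each contains its own component of \(Z(u)\).

\emph{Linked spheres.} Let \(e_\pm=e_1\pm e_2\). For \(1\le\ell\le n-2\), define two unit spheres:
\begin{align*}
S^\ell_+&\subset\operatorname{span}(e_+,e_3,\dots,e_{\ell+2}), &&\text{centered at }5\ell e_3,\\
S^\ell_-&\subset\operatorname{span}(e_-,e_3,e_{\ell+3},\dots,e_n), &&\text{centered at }(5\ell+1)e_3.
\end{align*}
Their dimensions are \(\ell\) and \(n-1-\ell\). The second meets the flat disk bounded by the first once, transversally, so their linking number is \(\pm1\). All these spheres are disjoint. By Lemma \ref{lem:waves} there is a wave, with period \(p\ge20n\), such that \(\pm H(y')>0\) on \(S^\ell_\pm\cap\{y_1=y_2=0\}\) for all \(\ell\). By compactness,
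\begin{equation}\label{eq:alternative}
y_2=\pm y_1\quad\text{and}\quad\max\{|y_1|,\pm H(y')\}\ge c\qquad\text{on }S^\ell_\pm.
\end{equation}

Now take
\[
u_0=\kappa^{-2}\sin\bigl(\kappa(x_1-\tfrac18)\bigr)\sin(\kappa x_2)\,e^{\sqrt2\kappa x_3},
\qquad \kappa=c_0N.
\]
Since \(\partial_1\partial_2u_0(e_1/8)=1\), we have \(\|u_0\|\ge c\). Also \(|u_0|\le5e^{3\kappa}\) in \(B_2\), so \eqref{eq:jensen} gives \(\mathcal N_1(u_0)\le C(1+\kappa)\). As \(\kappa\to0\), the function \(u_0\) tends to \((x_1-\frac18)x_2\), whose frequency is less than \(2\). Thus for \(c_0\) small we have \(\mathcal N_1(u_0)\le N-c\) for all \(N\ge2\), and \(E(u_0)\ge c\).

After increasing \(\lambda\) by a factor of at most \(2\), we may assume \(2\pi\lambda/\kappa\in p\Z\). There are at least \(cN^2\lambda^{n-2}\) points
\[
a\in B_{1/4}\cap\Bigl(\tfrac18e_1+\tfrac{2\pi}\kappa\Z^2\times\tfrac p\lambda\Z^{n-2}\Bigr).
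\]
Let \(K_\pm\) be the union of all the spheres \(a+\lambda^{-1}S^\ell_\pm\). At \(x=a+y/\lambda\) with \(y\in S^\ell_\pm\), we have \(v=e^{\lambda x_1}H(y')\) and \(\pm u_0\ge c\lambda^{-2}e^{-\kappa}y_1^2\). By \eqref{eq:alternative}, Lemma \ref{lem:perturb} applies. Let \(\tilde u\) be the polynomial it gives.

Spheres with different \(a\) lie in disjoint balls, so for each \(\ell\) the linking matrix is diagonal with entries \(\pm1\). The spheres \(a+\lambda^{-1}S^\ell_+\) are therefore homologically independent in \(\{\tilde u\ge0\}\cap B_{1/2}\). By the Mayer--Vietoris sequence of the ball, \(H_\ell(Z(\tilde u))\) surjects onto the \(\ell\)-th homology of this set.
\end{proof}

\subsection{The complex nodal set}\label{sec:complex}

We write \(z=x+iy\in\C^n\) and \(\xi\cdot\eta=\sum\xi_j\eta_j\), and denote complex balls by \(\BB\). On holomorphic functions, \(\nabla\) and \(\Delta\) are formed with the derivatives \(\partial/\partial z_j\). Put
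\[
\Omega_j=\{z:\dist(z,\overline{B_{1/2}})<j/20\},\qquad Q=\{z\cdot z=1/4\}.
\]

Fix an \(e^{-L}\)-regular \(u\) with \(\mathcal N_1(u)\le N\) and \(\|u\|=1\). By \eqref{eq:jensen}, and by regularity at the origin, \(\max_{\partial B_{1/2}}|u|\ge e^{-CM}\). The Poisson formula extends \(u\) holomorphically to \(\Omega_4\), with \(|u|\le C\). The extension has countably many critical values. After subtracting a tiny real constant, which changes neither the topology of \(Z(u)\) nor our estimates, we may assume that \(\nabla u\ne0\) on
\[
X\coloneqq\{z\in\Omega_4:u(z)=0\}.
\]

The function \(M^{-1}\log|u|\) is plurisubharmonic (psh), at most \(C\), and at least \(-C\) somewhere on \(\partial B_{1/2}\). Such functions are bounded in \(L^1_{\rm loc}\) on the connected manifolds \(\Omega_4\) and \(Q\cap\Omega_4\). With the Poincar\'e--Lelong formula, this gives
\begin{equation}\label{eq:L1}
\int_{\Omega_3}\bigl|\log|u|\bigr|+\int_{Q\cap\Omega_3}\bigl|\log|u|\bigr|+\vol(X\cap\Omega_2)\le CM.
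\end{equation}
Since \(\log\sup_{\BB(z,r)}|u|\) is convex in \(\log r\), it follows that for \(z\in\Omega_2\) and \(r\le r'\le1/50\),
\begin{equation}\label{eq:doubling}
\sup_{\BB(z,r)}|u|\ge(r/r')^{CM}\sup_{\BB(z,r')}|u|,
\qquad
\sup_{\BB(z,r)}|u|\ge r^{CM}.
\end{equation}

The main step toward the upper bound is the next proposition.

\begin{proposition}\label{prop:key}
There is \(C_*=C_*(n)\) with the following property. Let \(w:X\cap\Omega_1\to[0,1]\) be psh, and suppose that \(w=0\) wherever \(|\nabla u|>\exp(-C_*M\log^3M)\). Then \(w\le1/2\) at all points of \(X\) within distance \(\exp(-C_*\log^3M)\) of \(\overline{B_{1/2}}\).
\end{proposition}

We use three standard facts; see \cite[Chapter 1]{CM} and \cite[Chapter III]{De}. Let \(S\) be a smooth closed complex hypersurface of a domain, and let \(\nu\) be the normalized gradient of a defining function. First, \(S\) is minimal. So for every compactly supported \(\C^n\)-valued field \(\mathbf v\),
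\begin{equation}\label{eq:div}
\int_S\Div_S\mathbf v=0,
\qquad
\Div_S\mathbf v\coloneqq\sum_{i,j}(\delta_{ij}-\nu_i\bar\nu_j)\,\partial_{z_j}\mathbf v_i.
\end{equation}
Only tangential derivatives occur, so \(\mathbf v\) may be multiplied by a function in \(W^{1,2}_{\rm loc}(S)\), such as a bounded psh function.

Second, let \(f\ge0\) be bounded and psh on \(S\), and set \(W(\rho)=\rho^{2-2n}\int_{S\cap\BB(z,\rho)}f\). The monotonicity formula says that \(W\) is nondecreasing, and that
\begin{equation}\label{eq:mono}
W(\rho)\ge cf(z)\ \text{ if }z\in S,
\qquad
W(2\rho)-W(\rho)\ge c\rho^{4-2n}\int_{S\cap\BB(z,\rho)}\Delta_Sf.
\end{equation}

Third, a closed positive current \(\Theta\) of bidimension \((j,j)\) satisfies
\begin{equation}\label{eq:tube}
\|\Theta\|\bigl(\overline{\BB_1}\cap\{|y|\le s\}\bigr)\le Cs^j\|\Theta\|(\BB_2),\qquad 0<s\le1.
\end{equation}
This is the Chern--Levine--Nirenberg inequality for the psh function \((|y|^2+s^2)^{1/2}\), whose Levi form is at least \(c/s\) where \(|y|\le s\).

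\subsection{Nearly multiple sheets}

Here we work with rescaled functions. Let \(R=R(n)\) be a large constant. Let \(k\) be a large integer, and put
\[
d=k^3,\qquad T=k\log^3k.
\]
A quantity is \emph{negligible} if it is \(O(k^{-\alpha})\) for every \(\alpha\). A triple \((u,P,w)\) is \emph{admissible} if the following hold.
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item The function \(u\) is holomorphic on \(\BB_R\) and real on \(\R^n\), with \(\Delta u=0\), \(|u|\le1\), and \(\nabla u\ne0\) on \(X=\{u=0\}\).
\item For \(z\in\BB_{R/2}\) and \(r\le1\), we have \(\sup_{\BB(z,r)}|u|\ge(r/2)^k\) and \(\vol(X\cap\BB(z,r))\le kr^{2n-2}\).
\item The real polynomial \(P\) has degree \(d\), and \(|u-P|\le e^{-d/2}\) on \(\BB_R\). It is irreducible, it contains every monomial \(z_j^d\), none of its directional derivatives vanishes identically, and \(\nabla P\ne0\) on \(X_P\coloneqq\{P=0\}\).
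\item The function \(w:X\to[0,1]\) is psh, and \(|\nabla u|\le e^{-T}\) wherever \(w>0\).
\end{enumerate}

In a ball free of zeros, \(-\log|u|\) is a nonnegative harmonic function. Harnack's inequality and (A2) therefore show, for \(z\in\BB_{R/2}\) and \(t\ge Ck\), that
\begin{equation}\label{eq:near}
|u(z)|\le e^{-t}\quad\Longrightarrow\quad\dist(z,X)\le Ce^{-ct/k}.
\end{equation}
The same argument applies to \(P\) with \(t=d/2\). Thus in \(\BB_{R/2}\) each of \(X\) and \(X_P\) lies within \(e^{-ck^2}\) of the other.

Call \(a\in X_P\) \emph{\(r\)-flat} if, after a permutation of the coordinates, \(X_P\) contains a holomorphic graph
\[
\Sigma=\{z_1=\zeta(z'):|z'-a'|<r\}
\]
through \(a\) on which \(\xi\coloneqq(1,-\nabla\zeta)\) satisfies \(|\xi|\le C_0\). The constant \(C_0(n)\) is fixed in the next proof, and we take \(R=1000C_0\).

\begin{lemma}\label{lem:flat}
For \(r\le1\), the points of \(X_P\cap\BB_3\) that are not \(r\)-flat can be covered by \(Cd^3r^{4-2n}\) balls of radius \(r\).
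\end{lemma}

\begin{proof}
Consider a point \(a\in X_P\) at which \(|\partial_1P|\) is the largest of the \(|\partial_jP|\). Let \(\Gamma\) be the projection to the \(z'\)-space of
\[
X_P\cap\Bigl\{\partial_1P\prod_{j\ge2}\bigl((\partial_jP)^2-4(\partial_1P)^2\bigr)=0\Bigr\}.
\]
By (A3), it lies in a hypersurface of degree at most \(Cd^2\). If \(\dist(a',\Gamma)\ge6r\), then \(X_P\) is a union of graphs over \(\{|z'-a'|<6r\}\). On the graph through \(a\), each \(\partial_j\zeta\) omits the values \(\pm2\) and has modulus at most \(1\) at \(a'\). By Schottky's theorem, \(a\) is \(3r\)-flat for a suitable \(C_0\).

In a ball of fixed radius, the \(6r\)-neighborhood of \(\Gamma\) has volume at most \(Cd^2r^2\), and there are \(d\) sheets above it. Repeating this for each coordinate, we see that the points of \(X_P\cap\BB_4\) that are not \(3r\)-flat have volume at most \(Cd^3r^2\).

If \(a\) is not \(r\)-flat, then no point of its component in \(X_P\cap\BB(a,r/2)\) is \(3r\)-flat. By \eqref{eq:mono} this component has volume at least \(cr^{2n-2}\). A maximal \(r\)-separated set of such points \(a\) gives the cover.
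\end{proof}

\begin{lemma}\label{lem:sheet}
For every \(\alpha\ge1\) there is \(\alpha'\) such that the following holds for large \(k\). Let \(r=k^{-\alpha}\). Let \(a\in X_P\cap\BB_2\) be \(r\)-flat, with \(\Sigma,\zeta,\xi\) as above, and suppose that \(|\nabla u(a)|\le2e^{-T}\).
\begin{enumerate}[label=\textup{(\roman*)}]
\item For \(|z'-a'|\le r/4\), the function \(\xi\cdot\xi\) is negligible and \(|\Delta\zeta|\le n\).
\item There are \(p\in\Sigma\) and \(p_*\in\C^n\), with \(|p'-a'|\le r/4\) and \(|p_*-p|\le r\), such that for all complex \(s\) with \(|s|\le10\),
\[
\dist(p+s\xi(p),X)\text{ is negligible},\qquad\dist(p_*+s\xi(p),X)\ge k^{-\alpha'}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof constants may depend on \(\alpha\). The function \(\partial_1P\) is bounded and has no zeros on \(\Sigma\). By Harnack's inequality, \(|u|+|\partial_1u|\le e^{-cT}\) on the part of \(\Sigma\) over \(|z'-a'|\le r/2\). Take any point within \(r/4\) of \(a'\) as the origin of the \(z'\)-space; for (ii) take \(a'\) itself. Put
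\[
r_0=r/16,\qquad q=\xi\cdot\xi,\qquad q_0=\max_{|z'|\le r_0}|q|.
\]

\emph{Step 1: the sheet is nearly characteristic.} Write \(u(\zeta(z')+\tau,z')=\sum v_j(z')\tau^j\), so that \(|v_j|\le1\). The equation \(\Delta u=0\) becomes
\[
(j+2)(j+1)\,q\,v_{j+2}=(j+1)(2\nabla\zeta\cdot\nabla+\Delta\zeta)v_{j+1}-\Delta v_j.
\]
Multiply by \(q^{2j+3}\) and set \(\tilde v_j=q^{2j}v_j\). Then \(\tilde v_{j+2}\) is obtained from \(\tilde v_{j+1}\) and \(\tilde v_j\) by operators of order at most two with holomorphic coefficients of size \(k^C\). Apply Cauchy's estimates, shrinking the radius by \(r_0/k^2\) at each step. This gives \(|\tilde v_j|\le k^{Cj}e^{-cT}\) for \(|z'|\le2r_0\) and \(j\le T\).

Suppose \(q_0>0\), and put \(\lambda=\log(k/q_0)\ge\frac12\log k\). The function \(\log(C/|q|)\) is nonnegative and superharmonic on \(|z'|<4r_0\), so its mean over \(|z'|<2r_0\) is at most \(C\lambda\). The mean of \(\log|v_j|\) over this ball is thus at most \(-cT+Cj\lambda\). By subharmonicity, \(|v_j|\le e^{-cT}\) on \(|z'|\le r_0\) for \(j\le c_1T/\lambda\). Hence
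\[
|u(\zeta(z')+\tau,z')|\le2e^{-cT}+2|\tau|^{c_1T/\lambda},\qquad|z'|\le r_0,\quad|\tau|\le\tfrac12.
\]
This region contains a ball of radius \(cr_0\), so (A2) forces \(T/\lambda\le Ck\log k\). Therefore \(\lambda\ge c\log^2k\), and \(q_0\) is negligible. In particular \(Cq_0\le e^{-\lambda/2}\), and
\begin{equation}\label{eq:collar}
|u(\zeta(z')+\tau,z')|\le e^{-cT},\qquad|z'|\le r_0,\quad|\tau|\le Cq_0.
\end{equation}
If \(q_0=0\), then \eqref{eq:collar} is immediate.

\emph{Step 2: smallness along lines.} An integral curve \(\gamma\) of \(-\nabla\zeta\) satisfies \(\gamma''=\frac12\nabla q\) and \((\zeta\circ\gamma)'=1-q\). So if \(p\in\Sigma\) and \(|p'|\le r_0/4\), the point \(p+s\xi(p)\) lies in the region \eqref{eq:collar} for \(|s|\le cr_0\). The three-circles theorem on this line gives
\begin{equation}\label{eq:line}
|u(p+s\xi(p))|\le e^{-ck\log^2k},\qquad|s|\le40.
\end{equation}
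By \eqref{eq:near}, the first assertion of (ii) holds for every such \(p\).

\emph{Step 3: the transport equation.} Since \(\nabla\zeta\cdot\nabla\zeta=q-1\), we have \(|\nabla\zeta(0)|\ge1/2\). Let \(\sigma\) range over the Hermitian orthogonal complement of \(\nabla\zeta(0)\) in \(\C^{n-1}\), and define
\[
\Phi(\tau,s,\sigma)=(\zeta(\sigma),\sigma)+s\xi(\sigma)+\tau e_1,\qquad G=u\circ\Phi.
\]
The Jacobian \(J(s,\sigma)\) of \(\Phi\) is a polynomial in \(s\) of degree at most \(n-2\), and \(|J(0,0)|\ge1/2\). Choose an annulus \(s_1\le|s|\le s_1+c_2\), contained in \(20\le|s|\le30\), at distance at least \(c\) from the roots of \(J(\cdot,0)\). Then choose \(r_1=k^{-C}\le r_0^3\) so small that, for \(|s|\le40\), the functions \(J\) and \(J_s\) vary by at most \(1/k\) over \(|\sigma|\le2r_1\). For these \(\sigma\), we have \(|J|\ge c\) and \(|J_s/J|\le C\) on the annulus.

The metric \(g_{ij}=\partial_i\Phi\cdot\partial_j\Phi\) is independent of \(\tau\), has determinant \(J^2\), and satisfies
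\[
g_{s\tau}=1,\qquad g_{ss}=q,\qquad g_{s\sigma}=\tfrac s2\,\partial_\sigma q.
\]
On the annulus, it follows that \(g^{\tau s}-1\), \(g^{\tau\tau}\) and \(g^{\tau\sigma}\) are negligible, together with their first derivatives. There the equation \(J^{-1}\partial_i(Jg^{ij}\partial_jG)=0\) reads
\begin{equation}\label{eq:transport}
\partial_\tau\Bigl(2G_s+\frac{J_s}JG\Bigr)=\mathcal A G+\mathcal B G.
\end{equation}
Both operators have order two. The operator \(\mathcal A\) differentiates only in \((s,\sigma)\) and has coefficients of size \(k^C\), while \(\mathcal B\) has negligible coefficients.

Let \(\eta=k^{-\alpha_1}\le r_1\), with \(\alpha_1\) to be chosen, and for \(0\le\theta\le1\) let
\[
\Pi_\theta=\{|\tau|\le(1+\theta)\eta,\ |s|\le s_1+c_2\theta,\ |\sigma|\le(1+\theta)r_1\}.
\]
By (A2), \(\max_{\Pi_0}|G|\ge e^{-C(\alpha_1)k\log k}\ge e^{-k^2}\). Since \(|G|\le1\), there is \(\theta\le1-k^{-2}\) with
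\[
\max_{\Pi_{\theta+k^{-2}}}|G|\le e\mu,\qquad\mu\coloneqq\max_{\Pi_\theta}|G|.
\]
Put \(s_*=s_1+c_2\theta\). By Cauchy's estimates, the right side of \eqref{eq:transport} is at most \(k^{C}\mu\) on \(\Pi_\theta\cap\{|s|=s_*\}\) for large \(k\). This exponent \(C\) is independent of \(\alpha_1\), because derivatives in \(\tau\) occur only in \(\mathcal B\). At \(\tau=0\), both \(G/\mu\) and \(G_s/\mu\) are negligible by \eqref{eq:line}. Taking \(\alpha_1\) large and integrating in \(\tau\), we obtain
\begin{equation}\label{eq:ode}
\Bigl|2G_s+\frac{J_s}JG\Bigr|\le\frac\mu k\qquad\text{on }\Pi_\theta\cap\{|s|=s_*\}.
\end{equation}

\emph{Step 4: conclusion.} The maximum \(\mu\) is attained at a point \((\tau_*,s_0,\sigma_*)\) with \(|s_0|=s_*\). Freeze \(\tau_*\) and \(\sigma_*\), and consider \(F(s)=JG^2\). On the circle \(|s|=s_*\), the values of \(|J|\) are comparable to one another. So \eqref{eq:ode} gives \(|F'|\le C|F(s_0)|/k\) on the circle, and hence on the disk. Thus \(|F|\ge|F(s_0)|/2\) on the disk. In particular,
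\[
J(s,\sigma_*)\ne0\quad\text{and}\quad|G(\tau_*,s,\sigma_*)|\ge c\mu\qquad\text{for }|s|\le20.
\]

Since \(\nabla^2\zeta\,\nabla\zeta=\frac12\nabla q\) is negligible, \(J(s,\sigma_*)/J(0,\sigma_*)\) differs from \(\det(I-s\nabla^2\zeta(\sigma_*))\) by a polynomial with negligible coefficients. Differentiating at \(s=0\) gives \(|\Delta\zeta(\sigma_*)|\le n/20\). As \(|\sigma_*|\le2r_0^3\) and \(|\nabla^3\zeta|\le Cr_0^{-2}\), we get \(|\Delta\zeta(0)|\le n\). This proves (i).

For (ii), let \(p=(\zeta(\sigma_*),\sigma_*)\) and \(p_*=p+\tau_*e_1\). If \(|s|\le10\), Cauchy's estimates show that \(G\ne0\) within distance \(k^{-C}\) of \((\tau_*,s,\sigma_*)\). Moreover \(|J(s,\sigma_*)|\ge c\), since the roots lie outside \(|s|\le20\). The image of this neighborhood under \(\Phi\) therefore contains a ball of radius \(k^{-\alpha'}\) about \(p_*+s\xi(p)\).
\end{proof}

\subsection{A conservation law}

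Part (i) of Lemma \ref{lem:sheet} allows us to trade derivatives in \(y\) for derivatives in \(x\).

\begin{lemma}\label{lem:conservation}
Let \(\alpha\ge1\), and let \((u,P,w)\) be admissible with \(k\) large in terms of \(\alpha\). For every real \(C^1\) function \(\phi\) supported in \(\overline{\BB_1}\), and every \(j\),
\[
\Bigl|\int_Xw^2\,\partial_{y_j}\phi\Bigr|
\le C\int_X\Bigl(w^2|\nabla_x\phi|+w^2|\phi|+w|\nabla_Xw||\phi|\Bigr)+k^{-\alpha}\|\phi\|_{C^1}.
\]
The constant \(C\) does not depend on \(\alpha\).
\end{lemma}

\begin{proof}
Write \(\partial\phi=(\partial_{z_1}\phi,\dots,\partial_{z_n}\phi)\). Formula \eqref{eq:div} for \(w^2\phi e_j\) gives
\begin{equation}\label{eq:first}
\Bigl|\int_Xw^2\bigl(\partial_{z_j}\phi-\nu_j\,\bar\nu\cdot\partial\phi\bigr)\Bigr|\le C\int_Xw|\nabla_Xw||\phi|.
\end{equation}
We will prove that
\begin{equation}\label{eq:second}
\Bigl|\int_Xw^2\,\bar\nu_j\,\nu\cdot\partial\phi\Bigr|
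\le C\int_X\bigl(w^2+w|\nabla_Xw|\bigr)|\phi|+Ck^{-\alpha-1}\|\phi\|_{C^1}.
\end{equation}
The lemma follows from \eqref{eq:first} and the conjugate of \eqref{eq:second}, because \(\partial\phi+\bar\partial\phi=\nabla_x\phi\) and \(2\partial_{z_j}=\partial_{x_j}-i\partial_{y_j}\).

Let \(r=k^{-\alpha-11}\) and \(r'=r/(100C_0)\). Split \(\phi\) by a partition of unity subordinate to balls \(\BB(b,r')\) of bounded overlap, with gradients at most \(C/r'\). Call a ball bad if \(\BB(b,4r')\) contains a point of \(X_P\) that is not \(r\)-flat. By Lemma \ref{lem:flat} and (A2), the bad balls contribute at most \(Cd^3kr\|\phi\|_{C^1}=Ck^{-\alpha-1}\|\phi\|_{C^1}\) to \eqref{eq:second}.

Consider one of the remaining balls, and a component \(Y\) of \(X\cap\BB(b,2r')\) containing a point where \(w>0\). Lemma \ref{lem:sheet} applies to the nearest point \(a\) of \(X_P\). Let \(f=z_1-\zeta(z')\) be the defining function of its graph, so that \(\nabla f=\xi\).

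We claim that \(f\) is negligible on \(Y\). By \eqref{eq:mono}, the set \(X_P\cap\BB(b,3r')\) is covered by the graphs of at most \(Cd\) of its points. Their \(\varepsilon\)-neighborhoods cover \(Y\), where \(\varepsilon=e^{-ck^2}\). Since \(X_P\) is smooth, the defining function of one graph either vanishes identically or has no zeros on the part of another that lies over its central ball of radius \(16r'\). Suppose two of the graphs come within \(2\varepsilon\) of each other in \(\BB(b,3r')\). By Harnack's inequality they then stay within \(\varepsilon^c\) of each other in \(\BB(b,5r')\). As \(Y\) is connected, a chain of at most \(Cd\) such steps proves the claim.

By Caccioppoli's inequality, the integral of \(|\nabla_Yf|\) over \(Y\cap\BB(b,r')\) is a negligible multiple of \(\vol(Y)\). The matrices \((\nu_i\bar\nu_l)\) and \((\xi_i\bar\xi_l/|\xi|^2)\) differ by at most \(C|\nabla_Yf|\). Up to negligible errors, we may therefore replace the first by the second. After this replacement, the normal component of
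\[
\mathbf v=\bar\xi_j\,\xi/|\xi|^2
\]
is \(O(|q|)\), where \(q=\xi\cdot\xi\). Also \(\bar\xi_j\) is antiholomorphic and \(\sum_i\xi_i\partial_l\xi_i=\sum_i\xi_i\partial_i\xi_l=\frac12\partial_lq\). Hence
\[
\Div_Y\mathbf v=-\bar\xi_j\,\Delta\zeta/|\xi|^2+O\bigl(|\nabla q|+|q|/r\bigr),
\]
which is bounded by Lemma \ref{lem:sheet}(i). Apply \eqref{eq:div} on \(Y\) to \(w^2\mathbf v\) times the local piece of \(\phi\). Summing over components and balls gives \eqref{eq:second}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Let \(\alpha'\) be the exponent of Lemma \ref{lem:sheet} for \(\alpha=n+6\). We choose large constants \(\alpha''\), \(A\), \(C_1\), in this order, and set
\[
k=\lceil C_1M\rceil,\qquad h=k^{-\alpha''},\qquad\Lambda=A\log^3k.
\]
Suppose that the proposition fails for a sufficiently large \(C_*\). Then \(|\nabla u|\le e^{-3k\Lambda}\) wherever \(w>0\), and \(w(z_0)>1/2\) at a point \(z_0\) within \(e^{-2\Lambda}\) of some \(x_0\in\overline{B_{1/2}}\).

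Let \(P\) be a generic small real perturbation of the Taylor polynomial of \(u\) of degree \(d\) at \(x_0\), so that \(|u-P|\le e^{-d}\) on \(\BB(x_0,1/100)\). Let \(x\) be real with \(|x-x_0|\le e^{-\Lambda/2}\), and let \(e^{-2\Lambda}\le\rho\le e^{-\Lambda/2}\). Compose \(u,P,w\) with \(z\mapsto x+\rho z\), and divide \(u\) and \(P\) by \(\sup_{\BB(x,R\rho)}|u|\ge e^{-2k\Lambda}\). By \eqref{eq:L1}, \eqref{eq:doubling} and monotonicity, the result is admissible.

\emph{Step 1: a scale at which \(w\) is almost constant along \(X\).} Let \(K=K(n)\) be a large constant, fixed in Step 2. The function \(W(\rho)=\rho^{2-2n}\int_{X\cap\BB(z_0,\rho)}w^2\) is nondecreasing and lies between \(c\) and \(k\). Hence some \(\rho\in[e^{-\Lambda},e^{-\Lambda/2}]\) satisfies
\[
W(6\rho)\le\Bigl(1+\frac{C\log k}\Lambda\Bigr)m,\qquad m\coloneqq W\Bigl(\frac\rho{8K}\Bigr)\ge c.
\]
Rescale by \(\rho\) about \(x_0\), keeping the same notation. By \eqref{eq:mono},
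\[
\int_{X\cap\BB_{1/(4K)}}w^2\ge cm,
\qquad
\mathcal E\coloneqq\int_{X\cap\BB_2}\Delta_X(w^2)\le\frac{Cm}{A\log^2k}.
\]

\emph{Step 2: the mass reaches \(\R^n\).} Let \(\psi(y)\in[0,1]\) be a smooth cutoff supported in \(|y|\le1\) and equal to \(1\) for \(|y|\le1/2\). Put
\[
\chi=(1-|x|^2-K|y|)_+^2,\qquad\psi_s(y)=\psi(y/s),\qquad I(s)=s^{-n}\int_Xw^2\chi\psi_s.
\]
Then \(I(1)\ge cm\), and
\[
s^{n+1}I'(s)=-\int_Xw^2\Div_y(\chi\psi_s\,y)-2K\int_Xw^2\chi^{1/2}\psi_s|y|.
\]
Apply Lemma \ref{lem:conservation} to the functions \(\chi\psi_sy_j\), with \(k^{-\alpha}=k^{-2}h^{n+1}\). Since \(|\nabla_x\chi|+\chi\le5\chi^{1/2}\), the last integral absorbs the first two error terms when \(K\) is large. Thus for \(h\le s\le1\),
\[
I'(s)\le Cs^{-n}\int_Xw|\nabla_Xw|\chi\psi_s+Ck^{-2}.
\]
We have \(2|\nabla_Xw|^2\le\Delta_X(w^2)\). So \eqref{eq:tube}, applied to \(dd^c(w^2)\wedge[X]\), gives \(\int_X|\nabla_Xw|^2\chi\psi_s\le Cs^{n-2}\mathcal E\). By Cauchy--Schwarz, \(I'\le C\sqrt{I\mathcal E}/s+Ck^{-2}\). Integrating,
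\[
\sqrt{I(h)+k^{-2}}\ge\sqrt{I(1)}-C\sqrt{\mathcal E}\log\frac1h-\frac Ck
\ge\Bigl(c-\frac{C\alpha''}{\sqrt A}\Bigr)\sqrt m-\frac Ck.
\]
For large \(A\) and \(k\), we conclude that \(I(h)\ge c\).

Let \(\{x_i\}\) be a maximal \(h\)-separated subset of \(\overline{B_1}\). Call \(i\) \emph{rich} if \(w\ge h^2\) somewhere in \(\BB(x_i,2h)\). By (A2), each of these balls contributes at most \(Ckh^{n-2}\) to \(I(h)\), and those that are not rich contribute at most \(Ckh^2\) in total. Hence at least \(ch^{2-n}/k\) indices are rich.

\emph{Step 3: a rich ball in which \(X_P\) is almost a cylinder.} Let \(\Theta\) be the convolution of the current \([X_P]\) with a smooth compactly supported probability density that is at least \(ch^{-2n}\) on \(\BB_{5Rh}\). Then \(\Theta^3\) is an average of intersections of three translates of \(X_P\). By B\'ezout's inequality, its mass in \(\BB_4\) is at most \(Cd^3\). Let \(\lambda_i\) be the third largest eigenvalue of the Hermitian matrix
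\[
h^{2-2n}\int_{X_P\cap\BB(x_i,4Rh)}\nu\,\bar\nu^{\mathsf T}.
\]
This matrix is real, since \(P\) and \(x_i\) are real. On \(\BB(x_i,h/2)\), the mass density of \(\Theta^3\) is at least \(ch^{-6}\lambda_i^3\). By \eqref{eq:tube}, dilated by a factor \(2\),
\[
\sum_i\lambda_i^3\le Cd^3h^{3-n}.
\]
Some rich index therefore has \(\lambda_i^3\le Ck^{10}h\).

Rescale by \(4h\) about this \(x_i\). We obtain an admissible triple with \(\sup_{X\cap\BB_{1/2}}w\ge h^2\), and a subspace \(V\subset\C^n\) of dimension \(n-2\), spanned by real vectors, such that
\begin{equation}\label{eq:tilt}
\int_{X_P\cap\BB_R}|\nu\cdot e|^2\le\gamma|e|^2\quad(e\in V),\qquad\gamma=C(k^{10}h)^{1/3}.
\end{equation}
Put \(\varepsilon=k^{-\alpha'}/2\). We claim that, for \(\alpha''\) large,
\begin{equation}\label{eq:cylinder}
\dist(z+e,X_P)\le\varepsilon\qquad\text{for }z\in X_P\cap\BB_{R/4},\quad e\in V,\quad|e|\le10.
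\end{equation}
Let \(\phi\) be a standard cutoff for \(\BB_\varepsilon\), and consider \(\int_{X_P}\phi(\,\cdot-z-te)\) for \(0\le t\le1\). At \(t=0\) this is at least \(c\varepsilon^{2n-2}\). By minimality, only the normal part of \(e\) contributes to its derivative, which is therefore at most \(C\varepsilon^{-1}(d\gamma)^{1/2}\) in absolute value. So the integral is positive at \(t=1\), which proves \eqref{eq:cylinder}.

\emph{Step 4: a sheet meets its conjugate.} The set \(\{w>0\}\cap\BB_1\) has volume at least \(k^{-2n}\). Otherwise \eqref{eq:mono} would give \(w(z)\le\frac12\sup_{\BB(z,1/k)}w\) for \(|z|\le1-1/k\). Iterating would give \(w\le2^{1-k/2}<h^2\) on \(\BB_{1/2}\).

Let \(r=k^{-n-6}\). By Lemma \ref{lem:flat}, the part of \(X\cap\BB_1\) within distance \(r\) of a point that is not \(r\)-flat has volume at most \(Ck^{10}r^2<k^{-2n}\). Hence Lemma \ref{lem:sheet} applies at some point negligibly close to \(\BB_1\). Let \(p,p_*\) be the points that it provides, and let \(\xi=\xi(p)\).

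For unit \(e\in V\), the bound \eqref{eq:tilt} and the mean value inequality on \(\Sigma\) give \(|\xi\cdot e|^2\le Cr^{2-2n}\gamma\le1/k\). Also \(\xi\cdot\xi\) is negligible. Thus \(\xi/|\xi|\), \(\bar\xi/|\xi|\) and a real orthonormal basis of \(V\) form an almost unitary basis of \(\C^n\). Since \(|p_*-\bar p|\le3\) and \(|\xi|\ge1\), we can solve
\[
p_*+s\xi=\overline{p+s'\xi}+e,\qquad e\in V,\quad|s|,|s'|,|e|\le10.
\]
The set \(X\) is invariant under conjugation. By Lemma \ref{lem:sheet}(ii) and \eqref{eq:cylinder}, the distance from the right side to \(X\) is at most \(\varepsilon\) plus a negligible amount. The distance from the left side to \(X\) is at least \(2\varepsilon\). This contradiction proves the proposition.
\end{proof}

\subsection{Counting critical points}

We return to the notation of Section \ref{sec:complex} and use the Bedford--Taylor calculus \cite{BT}. Let \(S\) be a relatively compact open subset of a Stein manifold of dimension \(m\). Let \(g,v_1,\dots,v_m\) be bounded nonpositive psh functions on \(S\), with \(g\to0\) at \(\partial S\). B{\l}ocki's inequality \cite{Bl} states that
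\begin{equation}\label{eq:blocki}
\int_S(-g)^m\,dd^cv_1\wedge\dots\wedge dd^cv_m
\le m!\prod_{j=2}^m\|v_j\|_\infty\int_S(-v_1)(dd^cg)^m.
\end{equation}
It is proved there for domains in \(\C^m\). The proof applies unchanged to \(S\): one integrates by parts \(m\) times, using \(dd^c\chi^j\ge-j\chi^{j-1}dd^cg\) for the compactly supported function \(\chi=(-g-\varepsilon)_+\), and lets \(\varepsilon\to0\).

\begin{lemma}\label{lem:count}
Let \(F=(f_0,\dots,f_{n-1})\) be holomorphic on \(\Omega_3\), with \(|F|\le1\) and with \(0\) a regular value of \(f_0\). Let \(g\le0\) be a bounded psh function on \(S=\{f_0=0\}\cap\Omega_2\) that tends to \(0\) at \(\partial\Omega_2\). Let \(0<\gamma\le c\), and let \(\mathcal P\subset\overline{B_{1/2}}\) be a set of zeros of \(F\) such that, for \(x\in\mathcal P\),
\[
|\det DF(x)|\ge\gamma,\qquad g\le-\tfrac12\ \text{ on }S\cap\BB(x,\gamma).
\]
Then
\[
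\#\mathcal P\le C\Bigl(\log\frac1\gamma\Bigr)^{n-2}\int_S\log\frac1{\max\{|f_1|,\gamma^3\}}\,(dd^cg)^{n-1}.
\]
\end{lemma}

\begin{proof}
For \(x\in\mathcal P\), the inverse function theorem shows that \(F\) is injective on \(\BB(x,c\gamma)\). It also shows that \(F\) maps a subset of \(\BB(x,C\gamma^2)\) biholomorphically onto the polydisk of radius \(2\gamma^3\). These subsets are disjoint. Put \(v_j=\log\max\{|f_j|,\gamma^3\}\). In each subset, \(f_1,\dots,f_{n-1}\) are coordinates on \(S\), so \(dd^cv_1\wedge\dots\wedge dd^cv_{n-1}\) has a fixed positive mass there. Now apply \eqref{eq:blocki}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For the lower bounds, apply Lemma \ref{lem:lower} with \(\lambda=c'L\) and with \(\max\{2,c''M\}\) in place of \(N\), where \(c''\ll c'\) are small dimensional constants.

For the upper bounds, let \(u\) be as in Section \ref{sec:complex}. The closure \(\overline Z\) of \(Z(u)\) is a compact manifold with boundary \(Y=\{u=0\}\cap\partial B_{1/2}\). By regularity, both have volume at most \(e^{CL}\). For either manifold, the Gauss map of the unit normal bundle has Jacobian \(|\det\Hess(e\cdot x)|\) at \((x,e)\). Choose the orthonormal coordinate frame at random. By the area formula, with probability at least \(3/4\), all critical points of \(x_n|_{\overline Z}\) and \(x_n|_Y\) satisfy
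\begin{equation}\label{eq:hess}
|\det\Hess x_n|\ge e^{-CL},
\end{equation}
and no critical point of \(x_n|_{\overline Z}\) lies on \(Y\). By Morse theory, the total Betti number of \(Z(u)\) is at most the number of critical points of these two functions. Every component of \(\overline Z\) meets \(Y\), so the critical points on \(Y\) alone bound \(b_0\).

We apply Lemma \ref{lem:count} with \(\gamma=e^{-CL}\), dividing \(F\) by a dimensional constant. The convex function
\[
g_0=100\dist(z,\overline{B_{1/2}})^2-1
\]
has bounded second derivatives and is always an allowed choice of \(g\).

\emph{Critical points on \(Y\).} On \(Y\), the vector \((x_i\partial_ju-x_j\partial_iu)_{i<j<n}\) has length \(|x\wedge\nabla u|\,|\nabla_Yx_n|\), and \(|x\wedge\nabla u|\ge ce^{-L}\). By \eqref{eq:hess} and the Cauchy--Binet formula, at each critical point some \(n-2\) of its components \(f_2,\dots,f_{n-1}\) have Jacobian at least \(e^{-CL}\) along \(Y\). Then \(F=(z\cdot z-\frac14,u,f_2,\dots,f_{n-1})\) satisfies \(|\det DF|\ge e^{-CL}\) at that point. There are boundedly many choices of components. Lemma \ref{lem:count} with \(g=g_0\), together with \eqref{eq:L1}, bounds the number of these critical points by \(CML^{n-2}\). This proves (i).

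\emph{Interior critical points.} These are zeros of \(F=(u,\partial_1u,\dots,\partial_{n-1}u)\), and at each of them
\[
|\det DF|=|\nabla u|^n\,|\det\Hess x_n|\ge e^{-CL}.
\]
The choice \(g=g_0\) and \eqref{eq:L1} bound their number by \(CML^{n-1}\).

For the remaining bound, let \(t=C_*M\log^3M\) and
\[
U=\{z\in X\cap\Omega_1:|\nabla u(z)|>e^{-t}\}.
\]
Let \(g\) be the relative extremal function of \(U\), that is, the largest nonpositive psh function on \(X\cap\Omega_2\) that is at most \(-1\) on \(U\). Then \(\max\{2g_0,-1\}\le g\le0\). The measure \(\mu=(dd^cg)^{n-1}\) is supported in \(\overline U\) \cite{BT}. Its mass is at most \(CM\), by the Chern--Levine--Nirenberg inequality and \eqref{eq:L1}. Proposition \ref{prop:key}, applied to \(w=1+g\), shows that \(g\) satisfies the hypothesis of Lemma \ref{lem:count}.

The measure \(\mu\) does not depend on the frame. For \(\xi\in\C^n\), the mean of \(\log|e\cdot\xi|\) over real unit vectors \(e\) is at least \(\log|\xi|-C\). So by Markov's inequality, with probability at least \(3/4\) the frame satisfies
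\[
\int\log\frac C{|\partial_1u|}\,d\mu\le CMt.
\]
Fix a frame for which both this and \eqref{eq:hess} hold. Lemma \ref{lem:count} then bounds the number of interior critical points by \(CM^2(\log M)^3L^{n-2}\). This proves (ii).
\end{proof}

\begin{remark}
We expect that \(\beta_\ell(N,L)\) is comparable to \(M^2L^{n-2}\) for \(1\le\ell\le n-2\) in the whole range of parameters, but we have not proved this. The factor \((\log M)^3\) enters only through the threshold for \(|\nabla u|\) in Proposition \ref{prop:key}. If that proposition held with the threshold \(e^{-CM}\), the proof above would give the exact order.
\end{remark}

\end{document}
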